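\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,natbib,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\emph{#1.} }{\hfill$\square$\medskip}

\begin{document}

\title{The maximum number of many-to-many stable matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n$, we determine the largest number of stable matchings in a many-to-many market with $n$ firms and $n$ workers whose preferences are substitutable and obey the law of aggregate demand. It is $2^{n^2/4}$ for even $n$ and $2^{(n^2-1)/4}(7/8)^{\lfloor n/4\rfloor}$ for odd $n$, except that it is $3$ for $n=3$ and $52$ for $n=5$. The proof rests on a sharp inequality for rotations that share firm-worker pairs.
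\end{abstract}

\section{Introduction}

In a many-to-many market, a firm may employ several workers and a worker may hold several jobs. An outcome is stable when nobody wants to drop a partner and no firm and worker want to start a new relationship. Two conditions on preferences are standard. Substitutability says that a chosen partner is still chosen when other options disappear. The law of aggregate demand (\emph{LAD}) says that more options never lead to fewer partners. Together they ensure that the stable matchings form a nonempty distributive lattice \citep{alkan}, but they do not say how large this lattice can be.

\cite{knuth} asked for the maximum number of stable matchings with $n$ agents on each side. For the one-to-one markets that he considered, the question is still open, and we do not resolve it. In this paper, we give a complete answer to its many-to-many version. Let $N(n)$ be the maximum over all markets with $n$ firms and $n$ workers that satisfy substitutability and \emph{LAD}. We show that $N(3)=3$, $N(5)=52$ and, for every other $n$,
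\[
N(n)=\begin{cases}
2^{n^2/4}&\text{if $n$ is even,}\\[2pt]
2^{(n^2-1)/4}\,(7/8)^{\lfloor n/4\rfloor}&\text{if $n$ is odd.}
\end{cases}
\]
To our knowledge, this function had not been determined before.

The formula can be explained in terms of rotations, the elementary exchanges that lead from a stable matching to an adjacent one. A rotation uses at least four firm-worker pairs. When $n$ is even, the $n^2$ pairs can be divided among $n^2/4$ independent rotations. When $n$ is odd, parity forces each agent to have a pair that is either used by no rotation or shared by two. Sharing leaves room for more rotations, but it also forces one rotation to precede another. We prove that the second effect always outweighs the first. The cheapest way to share is to group four rotations so that they use twelve pairs and generate seven outcomes, whereas three independent rotations would generate eight. This is where the factor $7/8$ comes from.

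Earlier work on Knuth's question concerns the maximum $SM(n)$ over one-to-one markets. The construction of \cite{irving}, extended by \cite{thurber}, gives a lower bound of $2.28^n$ up to a polynomial factor. \cite{karlin} prove the first exponential upper bound, \cite{palmer} reduce its base, and \cite{kawarabayashi} obtain $SM(n)<2.999^n$. No exact value is known for $n\geq 8$.

The result closest to ours is due to \cite{xu}. It says that a one-to-one market in which $m$ pairs appear in stable matchings has at most $2^{m/4}$ stable matchings, with a further penalty for long rotations. We extend the bound $2^{m/4}$ to many-to-many markets and strengthen it by a sharp penalty for shared pairs. This penalty, and a refinement of it that depends on parity, are what the odd case requires. For even $n$, our upper bound could also be obtained by combining Xu's theorem with the reduction that proves Proposition \ref{other}(i).

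Rotations are introduced by \cite{irving} and extended to responsive many-to-many markets by \cite{bansal}. Under substitutability and \emph{LAD}, they are developed by \cite{bonifacio}, who call them cycles, and by \cite{faenza}.

Section \ref{prelim} describes the model. Section \ref{rotations} associates a directed graph with the rotations of a market. Section \ref{maximum} contains the upper bound, the extremal markets and the main theorem. Section \ref{conclusion} compares the result with more restrictive models. Proofs are in Appendix \ref{proofs}.

\section{Preliminaries}\label{prelim}

A \textbf{market} $(F,W,P)$ consists of a finite set of firms $F$, a finite set of workers $W$ and, for each agent $a$, a strict preference $P_a$ over subsets of the other side. We write $C_a(S)$ for the best subset of $S$ according to $P_a$. Throughout the paper, each preference satisfies the following two conditions for all $S'\subseteq S$:
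\begin{itemize}
\item \textbf{substitutability}: $C_a(S)\cap S'\subseteq C_a(S')$;
\item \textbf{LAD}: $|C_a(S')|\leq |C_a(S)|$.
\end{itemize}
Substitutability implies that $C_a(S\cup S')=C_a(C_a(S)\cup S')$ for arbitrary $S$ and $S'$ \citep{blair}.

A \textbf{matching} is a set of pairs $\mu\subseteq F\times W$, and $\mu(a)$ is the set of partners of $a$. A pair $(f,w)\notin\mu$ \textbf{blocks} $\mu$ if $w\in C_f(\mu(f)\cup\{w\})$ and $f\in C_w(\mu(w)\cup\{f\})$. A matching is \textbf{stable} if $C_a(\mu(a))=\mu(a)$ for every agent $a$ and no pair blocks it. Let $S(P)$ be the set of stable matchings. Write $\mu\succeq_F\mu'$ if $\mu(f)=C_f(\mu(f)\cup\mu'(f))$ for each $f\in F$.

We use the following results of \cite{alkan}. The ordered set $(S(P),\succeq_F)$ is a nonempty distributive lattice, whose operations satisfy
\begin{equation}\label{operations}
(\mu\vee\mu')(f)=C_f(\mu(f)\cup\mu'(f)),\qquad
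(\mu\wedge\mu')(w)=C_w(\mu(w)\cup\mu'(w))
\end{equation}
for each $f\in F$ and $w\in W$. In addition,
\begin{equation}\label{rural}
|\mu(a)|=|\mu'(a)|\quad\text{for all }\mu,\mu'\in S(P)\text{ and }a\in F\cup W.
\end{equation}

\section{The diagram of rotations}\label{rotations}

In this section, we extract from a market the information needed to count its stable matchings. An \textbf{ideal} of a partially ordered set is a subset that contains everything below each of its elements. By the representation theorem of \cite{birkhoff}, there are a finite partially ordered set $R$ and a bijection $D\mapsto\mu_D$ from its ideals onto $S(P)$ such that $\mu_D\succeq_F\mu_{D'}$ if and only if $D\subseteq D'$. The elements of $R$ are the \textbf{rotations} of the market.

The next lemma collects familiar properties of rotations \citep[see][]{bonifacio,faenza}. We prove it in the form that we need.

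\begin{lemma}\label{structure}
Each rotation $\rho$ has disjoint sets of pairs $\rho^-$ and $\rho^+$ with the following properties.
\begin{enumerate}
\item[(i)] If $\rho\notin D$ and both $D$ and $D\cup\{\rho\}$ are ideals, then $\mu_D\setminus\mu_{D\cup\{\rho\}}=\rho^-$ and $\mu_{D\cup\{\rho\}}\setminus\mu_D=\rho^+$.
\item[(ii)] Each agent has as many pairs in $\rho^-$ as in $\rho^+$, and $\ell(\rho):=|\rho^-|=|\rho^+|\geq2$. If $\ell(\rho)=2$, then $\rho^-$ and $\rho^+$ are the two perfect matchings between two firms and two workers.
\item[(iii)] Each pair belongs to at most one set $\rho^+$ and to at most one set $\sigma^-$. If it belongs to both, then $\rho<\sigma$.
\item[(iv)] Two distinct rotations with $\ell=2$ have at most one pair in common.
\end{enumerate}
\end{lemma}

The pairs of $\rho$ are those in $\rho^-\cup\rho^+$. A pair is \textbf{shared} if it belongs to two rotations, and \textbf{idle} if it belongs to none.

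\begin{definition}
A \textbf{diagram} is a finite acyclic directed multigraph $G$ in which each vertex $v$ has an integer length $\ell(v)\geq2$. A vertex is \textbf{short} if its length is $2$, and \textbf{long} otherwise. We require that:
\begin{enumerate}
\item[(i)] the in-degree and the out-degree of each vertex $v$ are at most $\ell(v)$, and
\item[(ii)] two short vertices are joined by at most one arc.
\end{enumerate}
A set of vertices is \textbf{closed} if it contains the tail of every arc whose head it contains. The number of closed sets is denoted by $z(G)$.
\end{definition}

The \textbf{diagram of a market}, $G_P$, has vertex set $R$ and one arc from $\rho$ to $\sigma$ for each pair in $\rho^+\cap\sigma^-$. By Lemma \ref{structure}, it is a diagram and every ideal is closed. Hence,
\begin{equation}\label{closed}
|S(P)|\leq z(G_P).
\end{equation}

\begin{example}\label{square}
Consider four firms and four workers. Each agent wants a single partner and ranks the acceptable ones as follows:
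\begin{center}
\begin{tabular}{lll}
$P_{f_1}:w_3,w_1,w_4$&\qquad&$P_{w_1}:f_4,f_1,f_3$\\
$P_{f_2}:w_4,w_2,w_3$&&$P_{w_2}:f_3,f_2,f_4$\\
$P_{f_3}:w_1,w_3,w_2$&&$P_{w_3}:f_2,f_3,f_1$\\
$P_{f_4}:w_2,w_4,w_1$&&$P_{w_4}:f_1,f_4,f_2$
\end{tabular}
\end{center}
Start with every firm at its first choice. One rotation exchanges the partners of $f_1$ and $f_3$, and another those of $f_2$ and $f_4$. After both, two more rotations become available, for $f_1,f_4$ and for $f_2,f_3$. The four pairs $(f_i,w_i)$ are shared. The diagram has two sources, each joined to the same two sinks. We call it a \textbf{square}. It has seven closed sets, one for each stable matching.\hfill$\Diamond$
\end{example}

\section{The maximum}\label{maximum}

We first bound the number of closed sets of a diagram. We then construct markets that attain the bound.

\subsection{The upper bound}

Let
\[
\beta=(7/8)^{1/4},\qquad \gamma=(4/7)^{1/4},\qquad \kappa=(16/7)^{1/4}.
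\]
Thus $\beta\gamma=2^{-1/4}$, $\beta\kappa=2^{1/4}$ and $\kappa=\sqrt2\,\gamma$. The \textbf{yield} of a diagram $G$ with $s$ arcs and total length $L=\sum_v\ell(v)$ is
\[
\xi(G)=z(G)\,\kappa^{s}\,2^{-L/2}.
\]
The yield is multiplicative over connected components. An isolated short vertex and a square of short vertices both have yield $1$. The following proposition says that nothing does better, and that a definite loss occurs in two cases.

\begin{proposition}\label{yield}
Let $G$ be a diagram. Then:
\begin{enumerate}
\item[(i)] $\xi(G)\leq1$;
\item[(ii)] if all vertices are short and the number of arcs is odd, then $\xi(G)\leq\gamma/\beta^2$;
\item[(iii)] if some vertex is long, then $\xi(G)\leq\gamma$.
\end{enumerate}
\end{proposition}

Part (i) gives a bound for markets of any shape.

\begin{theorem}\label{general}
If the rotations of a market use $m$ distinct pairs, of which $s$ are shared, then
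\[
|S(P)|\leq 2^{m/4}\,(7/8)^{s/4}.
\]
In particular, $|S(P)|\leq2^{|F||W|/4}$.
\end{theorem}

In Example \ref{square} we have $m=12$ and $s=4$, so the first inequality holds with equality.

\subsection{Extremal markets}

Give indices to the firms and to the workers, and write $(i,j)$ for the pair $(f_i,w_j)$. The pairs $(i,i)$ are \textbf{diagonal}. A \textbf{block} is a set $I\times J$ of four pairs, where $|I|=|J|=2$.

\begin{definition}
A \textbf{block system} is a family of distinct blocks, each labelled lower or upper, such that:
\begin{enumerate}
\item[(i)] each non-diagonal pair lies in at most one block, and
\item[(ii)] each diagonal pair lies in at most one lower block and at most one upper block.
\end{enumerate}
Its diagram has a short vertex for each block, and an arc from a lower block to an upper block whenever they have a pair in common.
\end{definition}

\begin{lemma}\label{realization}
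For each block system on $F\times W$ with diagram $G$, there is a market $(F,W,P)$ satisfying substitutability and LAD such that $|S(P)|\geq z(G)$.
\end{lemma}

If $|F|$ and $|W|$ are both even, then $F\times W$ can be partitioned into blocks, so the bound $2^{|F||W|/4}$ is attained. For odd $n$ we use the following systems.

\begin{proposition}\label{designs}
Let $|F|=|W|=n$, with $n\geq7$ odd, and let $k=\lfloor n/4\rfloor$.
\begin{enumerate}
\item[(i)] If $n=4k+1$, there is a block system that covers all pairs but one, and whose diagram consists of $k$ squares and isolated vertices.
\item[(ii)] If $n=4k+3$, there is a block system that covers all pairs, and whose diagram consists of $k$ squares, one path with three arcs in alternating directions, and isolated vertices.
\end{enumerate}
\end{proposition}

For $n=5$, a system as in (i) does not exist, and a path takes the place of the square.

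\begin{example}\label{five}
Use the indices $0,\ldots,4$ on both sides. Take the blocks
\[
\{1,3\}\times\{0,1\},\quad \{1,2\}^2,\quad\{2,3\}^2,\quad\{3,4\}^2,\quad\{2,4\}\times\{0,4\},
\]
labelled alternately lower and upper, together with the lower blocks $\{0,4\}\times\{1,2\}$ and $\{0,1\}\times\{3,4\}$. The first five form a path with $13$ closed sets, and the last two are isolated. By Lemma \ref{realization}, $N(5)\geq13\cdot4=52$.\hfill$\Diamond$
\end{example}

We can now state the main result.

\begin{theorem}\label{main}
We have $N(3)=3$ and $N(5)=52$. For every other $n\geq1$,
\[
N(n)=\begin{cases}
2^{n^2/4}&\text{if $n$ is even,}\\[2pt]
2^{(n^2-1)/4}\,(7/8)^{\lfloor n/4\rfloor}&\text{if $n$ is odd.}
\end{cases}
\]
\end{theorem}

For $n=1,\ldots,8$, the values are $1$, $2$, $3$, $16$, $52$, $512$, $3584$ and $65536$.

\section{Concluding Remarks}\label{conclusion}

Under substitutability and \emph{LAD}, the logarithm of the maximum number of stable matchings is quadratic in $n$, whereas in the one-to-one model it is linear. Our extremal markets have two features that account for this: each agent has many partners, and each agent fills its positions according to separate rankings. Neither feature can be dropped. Call a preference \textbf{responsive} if the agent has a quota and a single ranking of acceptable partners, and always chooses the best available ones up to the quota.

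\begin{proposition}\label{other}
\mbox{}
\begin{enumerate}
\item[(i)] If the stable matchings of a market have $k\geq1$ pairs, then $|S(P)|\leq SM(k)$.
\item[(ii)] If $|F|=|W|=n$ and all preferences are responsive, then $|S(P)|\leq11.11^n$, whatever the quotas.
\end{enumerate}
\end{proposition}

By (i), when markets are measured by the size of their stable matchings, the many-to-many problem coincides with Knuth's original one. Part (ii) follows from a bound of \cite{palmer}, and its constant is unlikely to be optimal. For markets with $|F|\neq|W|$, our results give the exact maximum when both sizes are even. In the other unbalanced cases, we have only the upper bound.

\appendix
\section{Appendix}\label{proofs}

\begin{proof}[Proof of Lemma \ref{structure}]
Let $\chi(\mu)$ be the indicator vector of a matching $\mu$. We first show that, for stable $\mu$ and $\mu'$,
\begin{equation}\label{modular}
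\chi(\mu\vee\mu')+\chi(\mu\wedge\mu')=\chi(\mu)+\chi(\mu').
\end{equation}
By \eqref{operations}, the join and the meet are contained in $\mu\cup\mu'$. If a pair of $\mu\setminus\mu'$ belonged to both, then by \eqref{operations} and substitutability it would block $\mu'$. The same holds with $\mu$ and $\mu'$ exchanged. So the left side of \eqref{modular} is at most the right side in each coordinate. By \eqref{rural}, the two sides have the same sum, and hence are equal.

(i) Let $E=\{\sigma\in R:\sigma<\rho\}$. Define $\rho^-=\mu_E\setminus\mu_{E\cup\{\rho\}}$ and $\rho^+=\mu_{E\cup\{\rho\}}\setminus\mu_E$. For $D$ as in the statement, the ideals $D$ and $E\cup\{\rho\}$ have intersection $E$ and union $D\cup\{\rho\}$. By \eqref{modular},
\[
\chi(\mu_{D\cup\{\rho\}})-\chi(\mu_D)=\chi(\mu_{E\cup\{\rho\}})-\chi(\mu_E),
\]
which is the claim.

(ii) The first assertion follows from \eqref{rural}. The pairs of $\rho$ therefore form a nonempty simple bipartite graph with even degrees. Such a graph has at least four edges, and it has exactly four only if they form a cycle. In that case each of the four agents has one pair in $\rho^-$ and one in $\rho^+$.

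(iii) Let $\mu\succeq_F\mu'\succeq_F\mu''$ be stable and let $(f,w)\in\mu\cap\mu''$. Then $\mu(f)=C_f(\mu(f)\cup\mu'(f)\cup\mu''(f))$. By substitutability, $w\in C_f(\mu'(f)\cup\mu''(f))=\mu'(f)$. Now add the rotations one by one, following any linear extension of $R$. We have just shown that a pair that leaves the matching never returns. So each pair enters at most once and leaves at most once, and if it does both, it enters first. Thus, if a pair lies in $\rho^+\cap\sigma^-$, then $\rho$ precedes $\sigma$ in every linear extension. This means that $\rho<\sigma$.

(iv) Suppose that $\rho$ and $\sigma$ have two common pairs. By (iii), we may assume that $\rho<\sigma$ and $\rho^+=\sigma^-$. By (ii), $\sigma^+=\rho^-$. Then (iii) gives $\sigma<\rho$, a contradiction.
\end{proof}

To prove Proposition \ref{yield}, we begin with diagrams that have no long vertex. We reduce them to bipartite graphs of maximum degree two. That the square is best among even cycles is the degree-two case of a theorem of \cite{kahn}, but we compute the values directly.

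\begin{lemma}\label{short}
Let $G$ be a diagram whose vertices are all short. Then $\xi(G)\leq1$, and $\xi(G)\leq\gamma/\beta^2$ if the number of arcs is odd.
\end{lemma}

\begin{proof}
Suppose that a vertex $v$ has both incoming and outgoing arcs. Let $G'$ be obtained by replacing $v$ with two short vertices, one taking its incoming arcs and the other its outgoing arcs. Then $G'$ is a diagram with the same number of arcs. Let $\mathcal C$ be the family of closed sets of $G-v$. Let $\mathcal A\subseteq\mathcal C$ consist of those that contain all in-neighbors of $v$, and let $\mathcal B\subseteq\mathcal C$ consist of those that contain no out-neighbor of $v$. Then $z(G)=|\mathcal A|+|\mathcal B|$ and
\[
z(G')=|\mathcal C|+|\mathcal A|+|\mathcal B|+|\mathcal A\cap\mathcal B|\geq2(|\mathcal A|+|\mathcal B|).
\]
Hence $\xi(G')\geq\xi(G)$. Repeating this operation, we may assume that each vertex is a source or a sink.

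Each component is now a path or an even cycle with at least four arcs. Closed sets correspond bijectively to independent sets: take the sinks inside the closed set and the sources outside it. Let $\phi_1=\phi_2=1,\phi_3=2,\ldots$ be the Fibonacci numbers. A path with $j\geq0$ arcs has $\phi_{j+3}$ independent sets, so its yield is
\[
p_j=\frac{\phi_{j+3}}{2\cdot7^{j/4}}.
\]
We have $p_0=1$, $p_2=5/\sqrt{28}<1$, $p_3=4\cdot7^{-3/4}=\gamma/\beta^2<1$ and $p_1/p_3=\sqrt{63}/8<1$. Moreover, $\phi_{i+1}/\phi_i\leq13/8$ for $i\geq5$, and $13/8<7^{1/4}$ because $13^4=28561<28672=7\cdot8^4$. So $p_j\leq p_3$ for all $j\geq3$.

A cycle with $j$ arcs has $\lambda_j=\phi_{j-1}+\phi_{j+1}$ independent sets, so its yield is $\lambda_j/7^{j/4}$. Here $\lambda_4=7$, $\lambda_6=18$ and $\lambda_{j+2}=3\lambda_j-\lambda_{j-2}$. By induction, $\lambda_{j+2}/\lambda_j\leq21/8<\sqrt7$ for even $j\geq4$. Thus every even cycle has yield at most $1$.

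It follows that $\xi(G)\leq1$. If the number of arcs is odd, then some component is a path with an odd number of arcs, and $\xi(G)\leq p_3$.
\end{proof}

\begin{remark}\label{fourarcs}
Suppose that a diagram has only short vertices and exactly four arcs, and that these arcs do not form a square. Then at most a fraction $13/32$ of its vertex sets are closed. Indeed, splitting a vertex does not decrease this fraction. A square in the split diagram would come from four distinct vertices, because there are no loops, so splitting leaves only paths. For paths with $1,2,3,4$ arcs the fractions are $3/4$, $5/8$, $1/2$, $13/32$. Over all partitions of the four arcs into paths, the largest product is $13/32$.
\end{remark}

\begin{proof}[Proof of Proposition \ref{yield}]
Lemma \ref{short} proves (ii), and also (i) when all vertices are short. We prove (iii), and with it (i), by induction on the number of vertices.

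Let $v$ be a vertex of length $\ell\geq3$, with $a$ incoming and $b$ outgoing arcs. Reversing all arcs preserves the yield, so we may assume that $a\geq b$. Let $U$ be the set of proper ancestors of $v$, and $U'$ the set of its proper descendants. Write $\ell(U)$ and $\ell(U')$ for their total lengths. The degree condition gives $\ell(U)\geq a$ and $\ell(U')\geq b$.

The closed sets that contain $v$ correspond to the closed sets of $G-U-v$. Every arc removed in forming this diagram has its tail in $U\cup\{v\}$, so at most $\ell(U)+b$ arcs are removed. In the same way, the closed sets that omit $v$ correspond to the closed sets of $G-U'-v$, and at most $\ell(U')+a$ arcs are removed in forming it. Both smaller diagrams have yield at most $1$. Since $\kappa>1$ and $\kappa/\sqrt2=\gamma<1$,
\begin{equation}\label{branch}
\xi(G)\leq2^{-\ell/2}\left(\kappa^b\gamma^{\ell(U)}+\kappa^a\gamma^{\ell(U')}\right)
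\leq2^{-\ell/2}\left(\kappa^b\gamma^a+\kappa^a\gamma^b\right)=:h(a,b).
\end{equation}
The function $h$ is convex. Note that $\gamma>0.869$.

\noindent\textbf{Case 1: $\ell\geq4$.} The maximum of $h$ on $[0,\ell]^2$ is attained at a corner. The corner values are $2^{1-\ell/2}\leq1/2$, $\gamma^\ell(1+2^{-\ell/2})\leq5/7$ and $2\gamma^{2\ell}\leq32/49$. All are less than $\gamma$.

\noindent\textbf{Case 2: $\ell=3$ and $(a,b)\neq(3,0)$.} Then $(a,b)$ lies in the convex hull of $(0,0)$, $(2,0)$, $(3,1)$ and $(3,3)$. The values of $h$ at these points are
\[
2^{-1/2}<0.708,\qquad 3/\sqrt{14}<0.802,\qquad 6/7<0.858,\qquad 2(4/7)^{3/2}<0.864.
\]

\noindent\textbf{Case 3: $\ell=3$ and $(a,b)=(3,0)$.} If $\ell(U)\geq4$, the first inequality in \eqref{branch} gives $\xi(G)\leq2^{-3/2}\gamma^4+\gamma^3<0.860$. Otherwise, $U$ consists of a single vertex of length $3$, which sends three arcs to $v$. These two vertices form a component of yield $3\kappa^3/8<0.698$, and the rest of $G$ has yield at most $1$.

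In all cases, $\xi(G)\leq\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The diagram $G_P$ has $s$ arcs. Let $L$ be its total length. By Lemma \ref{structure}, $m=2L-s$. Therefore,
\begin{equation}\label{identity}
z(G_P)=2^{L/2}\kappa^{-s}\,\xi(G_P)=2^{m/4}\beta^s\,\xi(G_P).
\end{equation}
Now apply \eqref{closed} and Proposition \ref{yield}(i).
\end{proof}

\begin{proof}[Proof of Lemma \ref{realization}]
Split each block $B$ into its two perfect matchings, $B^-$ and $B^+$. Two diagonal pairs of a block lie in the same perfect matching. So we can arrange that the diagonal pairs of a lower block lie in $B^+$, and those of an upper block lie in $B^-$.

An agent $a$ involved in a block $B$ has one pair $e^-_{a,B}\in B^-$ and one pair $e^+_{a,B}\in B^+$. We divide the covered pairs of $a$ into sequences, called \emph{positions}. If the diagonal pair of $a$ lies in a lower block $B$ and in an upper block $B'$, these two blocks give the position
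\[
e^-_{a,B},\qquad e^+_{a,B}=e^-_{a,B'},\qquad e^+_{a,B'}.
\]
Each other block $B$ that involves $a$ gives the position $e^-_{a,B},e^+_{a,B}$.

Assign distinct powers of two to the covered pairs of $a$. Let these weights decrease along each position if $a$ is a firm, and increase if $a$ is a worker. A set of partners is feasible if it uses only covered pairs, and at most one from each position. Agent $a$ ranks feasible sets by total weight, and ranks all other sets below $\emptyset$ in any order. Then $C_a$ selects the best available pair from each position. This choice is substitutable and satisfies \emph{LAD}.

Let $D$ be a closed set of blocks. Let $\nu_D$ consist of the covered pairs $e$ such that $B\in D$ whenever $e\in B^+$, and $B\notin D$ whenever $e\in B^-$. If $j$ of the blocks that define a position belong to $D$, then $\nu_D$ contains the $(j+1)$th pair of that position and no other. Hence $C_a(\nu_D(a))=\nu_D(a)$ for every agent, and distinct closed sets give distinct matchings.

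An uncovered pair cannot block $\nu_D$. Let $e\notin\nu_D$ be covered. If $e\in B^+$ for some $B\notin D$, its firm holds an earlier pair in the same position and rejects $e$. Otherwise, $e\in B^-$ for some $B\in D$, and its worker holds a later pair in the same position and rejects $e$. Thus $\nu_D$ is stable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{designs}]
Use the same index set for firms and workers. It consists of an element $\infty$, disjoint two-element sets $X_1,\ldots,X_{2k}$ and, if $n=4k+3$, one more two-element set $Y=\{a,b\}$. Blocks whose label is not specified are lower.

For $i=1,\ldots,k$, write $X_{2i-1}=\{x,x'\}$ and $X_{2i}=\{y,y'\}$. Take the lower blocks $\{x,y\}^2$ and $\{x',y'\}^2$, and the upper blocks $\{x,y'\}^2$ and $\{x',y\}^2$. They form a square. They cover the four diagonal pairs twice, and the pairs of $X_{2i-1}\times X_{2i}$ and $X_{2i}\times X_{2i-1}$ once. We complete these $k$ squares as follows.

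\noindent\textbf{Case 1: $n=4k+1$.} Here $k\geq2$. Read the subscripts of the sets $X_j$ modulo $2k$. For $i=1,\ldots,k$, identify $\{\infty\}\cup X_{2i}\cup X_{2i+1}$ with $\mathbb Z_5$ and take the five blocks
\[
\{j,j+1\}\times\{j+2,j+4\},\qquad j\in\mathbb Z_5.
\]
In each of them, the differences between worker and firm are $1,2,3,4$. So they cover each non-diagonal pair on these five indices once. Finally, take $X_i\times X_j$ whenever $i-j\not\equiv0,\pm1\pmod{2k}$. Every non-diagonal pair is now covered once, and only $(\infty,\infty)$ is uncovered. The added blocks are isolated.

\noindent\textbf{Case 2: $n=4k+3$ and $k\geq2$.} Start from the system of Case 1 on the indices outside $Y$. Add $X_j\times Y$ for every $j$, and $Y\times X_j$ for every $j\neq1$. Writing $X_1=\{x,x'\}$, also add
\[
Y\times\{a,x\},\qquad\{a,\infty\}^2,\qquad\{b,\infty\}^2,\qquad Y\times\{b,x'\},
\]
labelled alternately lower and upper. Consecutive blocks in this list share $(a,a)$, $(\infty,\infty)$ and $(b,b)$, so they form the required path. Every other pair that involves $Y$ is covered once.

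\noindent\textbf{Case 3: $n=7$.} Write $X_1=\{x,x'\}$ and $X_2=\{y,y'\}$. To the square, add the alternately labelled path
\[
\{x,a\}\times\{x',a\},\qquad\{a,\infty\}^2,\qquad\{b,\infty\}^2,\qquad\{y',b\}\times\{y,b\}
\]
and the six isolated blocks
\begin{gather*}
\{x',a\}\times\{x,b\},\qquad\{\infty,b\}\times\{x,x'\},\qquad\{x,y\}\times\{b,\infty\},\\
\{y,b\}\times\{y',a\},\qquad\{\infty,a\}\times\{y,y'\},\qquad\{x',y'\}\times\{a,\infty\}.
\end{gather*}
Checking firm by firm, each non-diagonal pair is covered once and each diagonal pair twice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For even $n$, the upper bound is Theorem \ref{general}. The lower bound is Lemma \ref{realization}, applied to a partition of $F\times W$ into blocks. From now on, let $n$ be odd, let $k=\lfloor n/4\rfloor$, and put
\[
T_n=2^{(n^2-1)/4}(7/8)^k=2^{n^2/4}\beta^{4k+1}\gamma.
\]

\noindent\textbf{Lower bounds.} A square covers $12$ pairs and has $7$ closed sets. An alternating path with three arcs covers $13$ pairs and has $8$ closed sets. So the systems of Proposition \ref{designs} have
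\[
7^k\cdot2^{(n^2-1-12k)/4}\qquad\text{and}\qquad7^k\cdot8\cdot2^{(n^2-13-12k)/4}
\]
closed sets, respectively. Both numbers equal $T_n$. By Lemma \ref{realization}, $N(n)\geq T_n$ for $n\geq7$. Clearly $N(1)\geq1=T_1$. The lower block $\{1,2\}^2$ and the upper block $\{2,3\}^2$ give $N(3)\geq3$, and Example \ref{five} gives $N(5)\geq52$.

\medskip
\noindent\textbf{The upper bound $T_n$.} Consider a market with $s$ shared pairs and $u$ idle pairs. Put $t=s+u$, $z=z(G_P)$ and $\xi=\xi(G_P)$, and let $L$ be the total length of the rotations. Then
\begin{equation}\label{count}
n^2=2L-s+u,
\end{equation}
and \eqref{identity} becomes
\begin{equation}\label{odd}
z=T_n\,\beta^{\,t-4k-1}\,\gamma^{\,u-1}\,\xi.
\end{equation}
Each agent belongs to $n$ pairs, and to an even number of pairs of each rotation. Hence each agent belongs to an odd number of pairs that are shared or idle. It follows that $t$ is odd and $t\geq n\geq4k+1$.

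If $u\geq1$ or some rotation is long, then $\gamma^{u-1}\xi\leq1$ by Proposition \ref{yield}, so
\begin{equation}\label{first}
z\leq T_n\,\beta^{\,t-4k-1}.
\end{equation}
Otherwise, \eqref{count} reads $n^2=4|R|-s$, so $s\equiv3\pmod4$. Thus $t=s\geq4k+3$, and Proposition \ref{yield}(ii) gives
\begin{equation}\label{second}
z\leq T_n\,\beta^{\,s-4k-3}.
\end{equation}
In both cases, $|S(P)|\leq z\leq T_n$. This completes the proof for $n\neq3,5$.

For the two remaining values we use the following observation.
\begin{itemize}
\item[$(*)$] If $t=n$, then the shared and idle pairs form a perfect matching of $F$ and $W$, and no short rotation has both an incoming and an outgoing arc.
\end{itemize}
The first part follows from the parity argument above. The second holds because, in a short rotation $\rho$, each pair of $\rho^-$ has an agent in common with each pair of $\rho^+$.

\medskip
\noindent\textbf{The value $n=3$.} Suppose that $|S(P)|=T_3=4$. Since $t\geq3$, inequality \eqref{first} cannot hold. So $u=0$, all rotations are short, and \eqref{second} forces $s=3$ and $|R|=3$. Any two rotations have a firm in common. This firm has two pairs in each of them and only three pairs in all, so the two rotations share a pair. Thus $G_P$ is an acyclic triangle, and its middle vertex contradicts $(*)$. Hence $N(3)=3$.

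\medskip
\noindent\textbf{The value $n=5$.} Here $T_5=56$, and $56\beta^2<53$ and $56\gamma<53$. Suppose that $|S(P)|\geq53$. By \eqref{odd}, \eqref{second} and Proposition \ref{yield}, one of three cases occurs.

\noindent\textbf{Case 1: $u=1$, $s=4$ and all rotations are short.} By \eqref{count}, there are seven rotations. Since $2^7\cdot13/32=52$, Remark \ref{fourarcs} shows that the four arcs form a square. By $(*)$, we can index the agents so that $(0,0)$ is idle and the rotations of the square occupy the blocks $\{1,2\}^2$, $\{2,3\}^2$, $\{3,4\}^2$ and $\{4,1\}^2$. The pair $(1,3)$ belongs to another rotation, which is disjoint from these four. The only other pairs left to firm $1$ and worker $3$ are $(1,0)$ and $(0,3)$. So that rotation contains the idle pair $(0,0)$, a contradiction.

\noindent\textbf{Case 2: $u=0$, $s=5$ and some rotation is long.} By \eqref{count}, $L=15$. If $|R|\leq6$, then $z\leq\frac34\cdot2^6=48$, because there is an arc. So there are six short rotations and one rotation $v$ of length $3$. This rotation involves at most three firms, so by $(*)$ it meets at most three arcs.

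Delete one arc of $G_P$, choosing it at $v$ if possible, and from a pair of parallel arcs if there is one. If we now regard $v$ as short, the result is a diagram with seven vertices and four arcs. By Remark \ref{fourarcs}, these arcs form a square, so this diagram has $56$ closed sets. One end of the deleted arc is a short rotation. By $(*)$ and the degree condition, this end is not on the square, so it is now isolated. The other end belongs to at least $2/7$ and at most $5/7$ of the $56$ sets. Hence the deleted arc rules out at least $1/7$ of them. Thus $z\leq48$, a contradiction.

\noindent\textbf{Case 3: $u=0$, $s=7$ and all rotations are short.} There are eight rotations. By parity, one firm has three shared pairs and each other firm has one. The first firm is involved in four rotations. Its shared pairs give three arcs among them, with at most one entering and one leaving each rotation. So these four rotations form a chain. Each other firm is involved in three rotations. We divide them into two chains: the two rotations that contain its shared pair, and the remaining one.

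Let $H$ be the multigraph whose vertices are these nine chains, with an edge for each rotation joining the chains that contain it at its two firms. One vertex $c$ has degree $4$, and the other eight have degree at most $2$. The maximal elements of an ideal are pairwise incomparable, so they form a set of disjoint edges of $H$. Thus $|S(P)|\leq M(H)$, where $M$ counts sets of disjoint edges. We have
\[
M(H)=M(H-c)+\sum_{\text{edges }cv}M(H-c-v).
\]
The graph $H-c$ has four edges, and no parallel ones by Lemma \ref{structure}(iv). If $M(H-c)\leq10$, then $M(H)\leq50$. Otherwise, $H-c$ is one of two graphs. If it consists of four disjoint edges, then $M(H)=16+4\cdot8=48$. If it consists of a two-edge path, two disjoint edges and an isolated vertex, then $M(H-c)=12$. At most two edges join $c$ to the isolated vertex, and $M(H-c-v)\leq8$ for every other vertex $v$. So $M(H)\leq12+2\cdot12+2\cdot8=52$, again a contradiction.

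Therefore, $N(5)=52$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{other}]
(i) For each agent $a$ and rotation $\rho$, choose a bijection from the pairs of $a$ in $\rho^-$ to its pairs in $\rho^+$. Starting from each pair of $a$ in $\mu_\emptyset$ and following these bijections gives a sequence of pairs, which we call a position of $a$. By Lemma \ref{structure}, the positions of $a$ partition its pairs that appear in stable matchings, and the rotations along a position increase. If $j$ of these rotations belong to an ideal $D$, then $\mu_D$ contains the $(j+1)$th pair of the position and no other.

There are $k$ firm positions and $k$ worker positions, and a firm position and a worker position have at most one pair in common. Regard them as the agents of a one-to-one market. Firm positions prefer earlier pairs, worker positions prefer later pairs, and all remaining partners are placed at the end of each list. Each $\mu_D$ gives a different perfect matching of this market. Consider a pair of some position that is not in $\mu_D$. Either it lies in $\rho^+$ for some $\rho\notin D$, and then its firm position holds a better pair, or it lies in $\rho^-$ for some $\rho\in D$, and then its worker position does. So these perfect matchings are stable, and $|S(P)|\leq SM(k)$.

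(ii) We first show that the rotations that involve a given agent form a chain. Suppose that $\rho$ and $\sigma$ are incomparable, and let $D$ be the set of rotations strictly below at least one of them. Then $D$, $D\cup\{\rho\}$, $D\cup\{\sigma\}$ and $D\cup\{\rho,\sigma\}$ are ideals. If both rotations involve a worker $w$, then by \eqref{operations} and responsiveness each of them removes her worst partner in $\mu_D$. If both involve a firm $f$, then for the same reason each of them adds its worst partner in $\mu_{D\cup\{\rho,\sigma\}}$. Either conclusion contradicts Lemma \ref{structure}(iii).

Now identify each rotation $\rho$ with one pair of $\rho^+$. By Lemma \ref{structure}(iii), distinct rotations receive distinct pairs. Place the remaining pairs above all rotations, in any linear order. This gives a partial order on $F\times W$ in which each row and each column is a chain, and every ideal of $R$ remains an ideal. \citet[Section 3]{palmer} call such an order an $n\times n$ tangled grid, and prove that it has at most $11.11^n$ ideals.\footnote{The numerical error in that paper reported by \cite{kawarabayashi} concerns its later bound $3.55^n$, which we do not use.}
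\end{proof}

\begin{thebibliography}{14}

\bibitem[Alkan(2002)]{alkan}
\textsc{Alkan, A.} (2002): ``A class of multipartner matching markets with a strong lattice structure,'' \emph{Economic Theory}, 19, 737--746.

\bibitem[Bansal et~al.(2007)]{bansal}
\textsc{Bansal, V., A. Agrawal, and V. Malhotra} (2007): ``Polynomial time algorithm for an optimal stable assignment with multiple partners,'' \emph{Theoretical Computer Science}, 379, 317--328.

\bibitem[Birkhoff(1937)]{birkhoff}
\textsc{Birkhoff, G.} (1937): ``Rings of sets,'' \emph{Duke Mathematical Journal}, 3, 443--454.

\bibitem[Blair(1988)]{blair}
\textsc{Blair, C.} (1988): ``The lattice structure of the set of stable matchings with multiple partners,'' \emph{Mathematics of Operations Research}, 13, 619--628.

\bibitem[Bonifacio et~al.(2022)]{bonifacio}
\textsc{Bonifacio, A.~G., N. Juarez, P. Neme, and J. Oviedo} (2022): ``Cycles to compute the full set of many-to-many stable matchings,'' \emph{Mathematical Social Sciences}, 117, 20--29.

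\bibitem[Faenza and Zhang(2023)]{faenza}
\textsc{Faenza, Y. and X. Zhang} (2023): ``Affinely representable lattices, stable matchings, and choice functions,'' \emph{Mathematical Programming}, 197, 721--760.

\bibitem[Irving and Leather(1986)]{irving}
\textsc{Irving, R. and P. Leather} (1986): ``The complexity of counting stable marriages,'' \emph{SIAM Journal on Computing}, 15, 655--667.

\bibitem[Kahn(2001)]{kahn}
\textsc{Kahn, J.} (2001): ``An entropy approach to the hard-core model on bipartite graphs,'' \emph{Combinatorics, Probability and Computing}, 10, 219--237.

\bibitem[Karlin et~al.(2018)]{karlin}
\textsc{Karlin, A., S. Oveis Gharan, and R. Weber} (2018): ``A simply exponential upper bound on the maximum number of stable matchings,'' in \emph{Proceedings of STOC 2018}; arXiv:1711.01032.

\bibitem[Kawarabayashi et~al.(2026)]{kawarabayashi}
\textsc{Kawarabayashi, K., H. Wada, and M. Yoneda} (2026): ``A sub-$3^n$ upper bound on the number of stable matchings,'' arXiv:2611.06604.

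\bibitem[Knuth(1976)]{knuth}
\textsc{Knuth, D.} (1976): \emph{Mariages stables et leurs relations avec d'autres probl\`emes combinatoires}, Presses de l'Universit\'e de Montr\'eal.

\bibitem[Palmer and P\'alv\"olgyi(2022)]{palmer}
\textsc{Palmer, C. and D. P\'alv\"olgyi} (2022): ``At most $3.55^n$ stable matchings,'' in \emph{Proceedings of FOCS 2021}, 217--227; arXiv:2011.00915.

\bibitem[Thurber(2002)]{thurber}
\textsc{Thurber, E.} (2002): ``Concerning the maximum number of stable matchings in the stable marriage problem,'' \emph{Discrete Mathematics}, 248, 195--219.

\bibitem[Xu(2026)]{xu}
\textsc{Xu, H.} (2026): ``Counting stable matchings: one-sided entropy and sharp stable-pair bounds,'' arXiv:2612.30765.

\end{thebibliography}
\end{document}
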